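\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VS}{\operatorname{VS}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\rnd}[1]{\langle #1 \rangle}

\begin{document}

\title[Compactified Jacobians and wall-crossing]
{Fine compactified Jacobians that cannot be reached by wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The smoothable compactified Jacobians of a nodal curve are classified by a
poset of V-stability conditions. The classical ones, which come from numerical
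polarizations, are linked to one another by crossing walls. We show that this
fails for V-stability conditions in general. We give a curve with $28$
components whose poset is disconnected: it has a smoothable fine compactified
Jacobian that no chain of inclusions of smoothable compactified Jacobians links
to a classical one. For all $g \geq 1$ and $n \geq 15$, we also construct a fine
compactified universal Jacobian over $\Mb_{g,n}$ that cannot be reached from a
classical one by crossing walls, even if walls of height up to $n-9$ are allowed.
The number of wall-crossing classes, counted up to translation, grows doubly
exponentially with $n$.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

\subsection{Summary of results} \label{SS:summary}

Let $X$ be a connected projective nodal curve over an algebraically closed
field, and let $\chi$ be an integer. To compactify the variety of line bundles
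of Euler characteristic $\chi$ on $X$, one must decide which rank-one
torsion-free sheaves to admit. Oda and Seshadri \cite{OS} do this by giving the
components of $X$ real weights with sum $\chi$, and admitting a sheaf $I$ when
\[
   \chi(I_Y) \geq \varphi(Y) \quad \text{for every subcurve } Y.
\]
Here $\varphi(Y)$ is the total weight of $Y$, and $I_Y$ is the largest
torsion-free quotient of $I|_Y$. We call the resulting compactified Jacobians
\textbf{classical}. The space of weights is divided into chambers by a
hyperplane arrangement. The chambers give \textbf{fine} compactified Jacobians,
those with no strictly semistable sheaves, and one can pass from any chamber to
any other by crossing walls one at a time. Kass and Pagani \cite{KP} describe
the corresponding picture over the moduli stack $\Mb_{g,n}$ of stable pointed
curves. It allows one to compare invariants of different compactifications wall
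by wall, as Abreu and Pagani \cite{AP} do for Brill--Noether classes.

Pagani and Tommasi \cite{PT1} discovered that there are fine compactified
universal Jacobians that are not classical, already over $\Mb_{1,6}$. Work of
Pagani--Tommasi \cite{PT2}, Viviani \cite{Vi}, Fava \cite{Fa}, and
Fava--Pagani--Viviani \cite{FPV1,FPV2} then led to a classification in which the
weights are replaced by combinatorial data called \textbf{V-stability
conditions}. These form a poset $\VS(X)$, and there is a similar poset
$\VS_{g,n}$ for the universal curve (see Section \ref{S:vstab}). The maximal
elements give the fine compactified Jacobians and take the place of the
chambers. The elements of height one, which lie below maximal elements only,
take the place of the walls.

There is no longer an ambient space in which to draw a path from one chamber to
another, so the classification leaves a basic question:
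\begin{equation} \label{E:question}
  \parbox{4in}{\emph{Is the poset of V-stability conditions connected through
  height one? That is, can any two maximal elements be joined by a sequence of
  wall-crossings?}}
\end{equation}
The existence of non-classical examples does not decide (\ref{E:question}),
since walls are now allowed to be non-classical too. We show that the answer is
no, both for a single curve and for the universal curve. There are three results.

\begin{description}
  \item[A single curve]
     There is a nodal curve $X$ with $28$ components and $64$ nodes such that
     $\VS(X)$ has infinitely many connected components containing no classical
     condition (Theorem \ref{thm:curve}). For this curve it does not help to
     allow walls of arbitrary height.
  \item[The universal curve]
     For $g \geq 1$ and $n \geq 15$, there is a maximal element of $\VS_{g,n}$
     that cannot be joined to any classical condition through elements of height
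     at most $\max(9,n-9)$ (Theorem \ref{thm:univ}).
  \item[The number of classes]
     For $g \geq 1$ and $n = 15+m$, the maximal elements of $\VS_{g,n}$ fall
     into at least
     \[
         3^{-m} \cdot 2^{\binom{m}{\lfloor m/2 \rfloor + 1}}
     \]
     classes under wall-crossing and translation (Theorem \ref{thm:count}).
\end{description}

All three rest on one construction, given in Section \ref{S:lock}. We start
from weights for which a prescribed family of subcurves have integral weight,
and we break these ties by a rule that is not linear. The subcurves are arranged
in a cycle of groups, in such a way that the value of the stability condition on
a member of one group can move only if the values on the next group move as
well. It follows that no value can move by itself (Lemma \ref{lem:main}). In
Section \ref{S:curve} we glue two copies of the construction so that the two
remaining collective motions contradict each other.

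\begin{rem} \label{rem:credit}
The strategy of perturbing a degenerate object by local choices that block one
another comes from the theory of flip graphs. It appears in Santos's
disconnected space of triangulations \cite{Sa} and in Liu's counterexample to
the extension space conjecture \cite{Liu}. Our rule for breaking ties is the
exclusive-or, the standard example of a Boolean function that is not a threshold
function. The proofs below use no results from the literature, apart from the
passage from stability conditions to moduli stacks.
\end{rem}

\subsection{Table of contents} \label{SS:toc}

\begin{enumerate}
  \item[1.] Introduction.
  \item[] \begin{enumerate}
           \item[1.1] Summary of results.
           \item[1.2] Table of contents.
          \end{enumerate}
  \medskip
  \item[2.] V-stability conditions.
  \item[] \begin{enumerate}
           \item[2.1] The poset $\VS(X)$.
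           \item[2.2] Classical conditions and translation.
           \item[2.3] The poset $\VS_{g,n}$.
           \item[2.4] Breaking ties.
          \end{enumerate}
  \medskip
  \item[3.] A locked family of sets.
  \item[] \begin{enumerate}
           \item[3.1] The weights.
           \item[3.2] The integral sets.
           \item[3.3] The signs.
           \item[3.4] Squares and tables.
           \item[3.5] The main lemma.
           \item[3.6] Example: $\ell = 4$, $m = 0$.
          \end{enumerate}
  \medskip
  \item[4.] Wall-crossing over $\Mb_{g,n}$.
  \item[] \begin{enumerate}
           \item[4.1] The conditions $\lambda_{\tau}$.
           \item[4.2] The table of a universal condition.
           \item[4.3] Main theorem on universal conditions.
           \item[4.4] The number of classes.
          \end{enumerate}
  \medskip
  \item[5.] A curve for which $\VS(X)$ is disconnected.
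  \item[] \begin{enumerate}
           \item[5.1] The dual graph.
           \item[5.2] Gluing two conditions.
           \item[5.3] Main theorem on a single curve.
          \end{enumerate}
\end{enumerate}


\section{V-stability conditions} \label{S:vstab}

This section fixes the definitions and records a way to make new stability
conditions from old ones.

\subsection{The poset $\VS(X)$} \label{SS:poset}

We identify a subcurve $Y \subseteq X$ with a set of vertices of the dual graph,
and write $Y^c$ for the complementary set. We say that $Y$ is
\textbf{biconnected} if both $Y$ and $Y^c$ are nonempty and connected. A
\textbf{tripartition} is a partition of the vertices into three biconnected sets.

A \textbf{V-stability condition} of characteristic $\chi$ is a function
$\lambda$ from the biconnected subcurves to $\half\ZZ$ with the following two
properties.
\begin{enumerate}
  \item[(V1)] $\lambda(Y) + \lambda(Y^c) = \chi$ for all $Y$.
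  \item[(V2)] For every tripartition $(Y_1,Y_2,Y_3)$, the \textbf{defect}
  \[
      \lambda(Y_1) + \lambda(Y_2) + \lambda(Y_3) - \chi
  \]
  equals $0$ if some $\lambda(Y_i)$ is an integer, and equals $\pm\half$
  otherwise.
\end{enumerate}
We call $Y$ \textbf{degenerate} for $\lambda$ if $\lambda(Y) \in \ZZ$, and we
call $\lambda$ \textbf{general} if no subcurve is degenerate. By (V2), a
tripartition cannot have exactly two degenerate parts.

We write $\lambda \leq \lambda'$ if, for every $Y$,
\begin{equation} \label{E:order}
   \lambda'(Y) = \lambda(Y), \quad \text{or} \quad
   \lambda(Y) \in \ZZ \ \text{ and } \ \lambda'(Y) = \lambda(Y) \pm \half .
\end{equation}
This defines the poset $\VS(X)$. The \textbf{height} of $\lambda$ is the largest
$h$ for which there is a chain
$\lambda = \lambda_0 < \lambda_1 < \dots < \lambda_h$. In particular, general
conditions have height $0$. The \textbf{connected components} of a poset are the
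classes of the equivalence relation generated by $\leq$.

\begin{rem} \label{rem:dictionary}
In \cite{FPV1,FPV2} a V-stability condition is recorded by the integers
$s_Y = \lceil \lambda(Y) \rceil$. In these terms, $s_Y + s_{Y^c} - \chi$ is $0$
for degenerate $Y$ and $1$ otherwise. Axiom (V2) says that a tripartition has
no, one, or three degenerate parts, and that $\sum s_{Y_i} - \chi$ then lies in
$\{1,2\}$, $\{1\}$, or $\{0\}$, respectively. The order (\ref{E:order}) becomes
$s_Y \leq s'_Y$ for all $Y$.
\end{rem}

Let $\Jb_X(\lambda)$ be the stack of rank-one torsion-free sheaves $I$ such that
$\chi(I) = \chi$ and $\chi(I_Y) \geq \lambda(Y)$ for all biconnected $Y$. A
\textbf{compactified Jacobian stack} is an open substack of the stack of
rank-one torsion-free sheaves of characteristic $\chi$ that has a proper good
moduli space. It is \textbf{smoothable} if it extends to such a substack over
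one-parameter smoothings of $X$.

\begin{thm}[Fava--Pagani--Viviani \cite{FPV1}] \label{thm:FPV}
The map $\lambda \mapsto \Jb_X(\lambda)$ is an anti-isomorphism from $\VS(X)$ to
the poset of smoothable compactified Jacobian stacks of $X$ of characteristic
$\chi$, ordered by inclusion. The general conditions correspond to the fine
compactified Jacobians. \qedsymbol
\end{thm}

\subsection{Classical conditions and translation} \label{SS:classical}

For a real number $x$, put
\[
    \rnd{x} = \half \left( \lfloor x \rfloor + \lceil x \rceil \right).
\]
Let $\varphi$ be a real-valued additive function on sets of vertices, with
$\varphi(X) = \chi$. Then $\lambda(Y) = \rnd{\varphi(Y)}$ is a V-stability
condition. Indeed, (V1) is clear, and the fractional parts of the three numbers
$\varphi(Y_i)$ of a tripartition have an integral sum. If none of them is zero,
that sum is $1$ or $2$, so the defect is $\pm\half$. If one of them is zero, the
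other two are both zero or have sum $1$, so the defect is $0$. The conditions
$\rnd{\varphi}$ are called \textbf{classical}.

Adding an integer-valued additive function to $\lambda$ is called
\textbf{translation}; it corresponds to tensoring the sheaves with a line
bundle. Translation preserves the order, the degenerate subcurves, and the
property of being classical. Since it can change $\chi$ arbitrarily, we assume
from now on that
\[
    \chi = 0.
\]
The defect of a tripartition can then be written as
\begin{equation} \label{E:defect}
    \lambda(Y_1) + \lambda(Y_2) - \lambda(Y_1 \cup Y_2).
\end{equation}

\subsection{The poset $\VS_{g,n}$} \label{SS:universal}

The \textbf{type} of a biconnected subcurve $Y$ of a stable $n$-pointed curve
$X$ of genus $g$ is the triple $(\gamma,e,A)$, where $\gamma$ is the arithmetic
genus of $Y$, $e$ is the number of nodes joining $Y$ to $Y^c$, and $A = A(Y)$ is
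the set of markings on $Y$. The degree of $\omega_X$ on $Y$ is $2\gamma-2+e$.

A \textbf{universal V-stability condition} is a function on types that gives a
V-stability condition on every stable $n$-pointed curve of genus $g$. These form
a poset $\VS_{g,n}$ under (\ref{E:order}). Its general elements give fine
compactified universal Jacobians over $\Mb_{g,n}$ \cite{PT2,Fa,FPV2}. A
universal condition is \textbf{classical} if it equals $\rnd{\varphi}$ for a
real function $\varphi$ on types that is given by vertex weights on each curve.
A \textbf{translation} adds a function
\[
    (\gamma,e,A) \ \longmapsto \ c\,(2\gamma-2+e) + \sum_{i \in A} d_i,
    \qquad c,\, d_i \in \ZZ .
\]
We always have $n \geq 1$, so again we may and do take $\chi = 0$.

We single out one marking $o$, and write $N$ for the set of the other $n-1$
markings. The \textbf{rank} of $\lambda \in \VS_{g,n}$ is the dimension of the
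subspace of $\RR^N$ spanned by the indicator vectors of those $A \subseteq N$
that occur in a degenerate type. Translation does not change the rank.

\subsection{Breaking ties} \label{SS:ties}

The next lemma applies to a single curve. It also applies to universal
conditions, provided that $\sigma(Y)$ depends only on the type of $Y$.

\begin{lem} \label{lem:ties}
Let $\lambda$ be a V-stability condition. Let $\sigma$ be a function from the
biconnected subcurves to $\{-1,0,1\}$ that vanishes on the nondegenerate ones
and satisfies $\sigma(Y^c) = -\sigma(Y)$. Suppose that on each tripartition with
three degenerate parts, $\sigma$ either vanishes identically or takes both of
the values $1$ and $-1$. Then $\lambda' = \lambda + \half\sigma$ is a
V-stability condition, and $\lambda \leq \lambda'$.
\end{lem}

\emph{Proof:}
Only (V2) needs to be checked. A tripartition with no degenerate part is
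unaffected. One with a single degenerate part has defect $0$ for $\lambda$. It
is either unaffected, or it acquires defect $\pm\half$ and has no degenerate
part left. If all three parts are degenerate, then up to order the values of
$\sigma$ are $(0,0,0)$, $(0,1,-1)$, or $\pm(1,1,-1)$. The new defect is $0$ in
the first two cases. In the last case it is $\pm\half$, and no part remains
degenerate.
\qedsymbol

\begin{cor} \label{cor:rank}
The rank of a universal V-stability condition is at most its height.
\end{cor}

\emph{Proof:}
Suppose that $\lambda$ has rank $\rho \geq 1$. Choose $\rho$ linearly
independent indicator vectors coming from degenerate types, and a linear form
$\psi$ on $\RR^N$ that vanishes on exactly $\rho-1$ of them. Regard $\psi$ as a
system of weights on $N$, and give $o$ the weight $-\psi(N)$. For degenerate
$Y$, let $\sigma(Y)$ be the sign of $\psi(A(Y))$. Since the three numbers
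$\psi(A(Y_i))$ of a tripartition add up to zero, Lemma \ref{lem:ties} applies.
It yields $\lambda' > \lambda$ of rank $\rho-1$, and we conclude by induction.
\qedsymbol


\section{A locked family of sets} \label{S:lock}

This section concerns subsets of a finite set. Its elements will be markings in
Section \ref{S:univ} and irreducible components in Section \ref{S:curve}.

\subsection{The weights} \label{SS:weights}

Fix an even integer $\ell \geq 4$ and an integer $m \geq 0$, and put
$r = \lfloor m/2 \rfloor + 1$, so that $2r > m$. Let $Z$ be a set with $m$
elements, and let
\[
   N \ = \ \{ a_k^{+}, a_k^{-} \mid k \in \ZZ/\ell \} \ \sqcup \
           \{ b_j^{+}, b_j^{-}, c_j \mid j \in \ZZ/2 \} \ \sqcup \ Z .
\]
Thus $|N| = 2\ell + 6 + m$. We identify the signs $\pm$ with $\pm 1$. Since
$\ell$ is even, an index $k \in \ZZ/\ell$ has a parity, and we write
$b_k^{\pm}$ and $c_k$ with $k$ read modulo $2$.

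Choose real numbers $p$, $q$, $\beta_0$, $\beta_1$ that are, together with $1$,
linearly independent over $\QQ$. For $0 \leq k < \ell$, define
\begin{equation} \label{E:weights}
  \begin{array}{rcll}
     w(a_k^{\pm}) & = & p + k/\ell & \text{for $k$ even}, \\
     w(a_k^{\pm}) & = & q - k/\ell & \text{for $k$ odd}, \\
     w(b_j^{\pm}) & = & \beta_j, & \\
     w(c_j)       & = & (-1)^j/\ell - \beta_j - p - q, & \\
     w(\zeta)     & = & -p/r & \text{for } \zeta \in Z.
  \end{array}
\end{equation}
We extend $w$ additively to subsets of $N$. A nonempty subset $A$ is called
\textbf{integral} if $w(A) \in \ZZ$.

\subsection{The integral sets} \label{SS:integral}

For $k \in \ZZ/\ell$ and signs $x$, $y$, $y'$, $z$, define the \textbf{short
sets} and the \textbf{long sets}, respectively, by
\begin{align*}
   T_k(x,y,z)    & = \{ a_k^x,\ a_{k+1}^z,\ b_k^y,\ c_k \}, \\
   U_k(x,y,y',z) & = \{ a_k^x,\ a_{k+1}^{+},\ a_{k+1}^{-},\ a_{k+2}^z,\
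                        b_k^y,\ b_{k+1}^{y'},\ c_0,\ c_1 \}.
\end{align*}
Since $\ell \geq 4$, each of these sets determines its parameters. For both
signs $u$ we have
\begin{equation} \label{E:split}
   U_k(x,y,y',z) \ = \ T_k(x,y,-u) \ \sqcup \ T_{k+1}(u,y',z).
\end{equation}
By (\ref{E:weights}), the weight of $T_k(x,y,z)$ is $0$ for
$0 \leq k \leq \ell-2$, and is $-1$ for $k = \ell-1$. Hence all short and long
sets are integral.

\begin{lem} \label{lem:integral}
Let $A$ be an integral set.
\begin{enumerate}
  \item[(a)] $|A \cap Z|$ is either $0$ or $r$.
  \item[(b)] If $A \cap Z = \emptyset$, then $A$ contains $c_0$ or $c_1$; if it
  contains only one of them, then $A$ is short.
\end{enumerate}
\end{lem}

\emph{Proof:}
Let $\nu = |A \cap \{c_0,c_1\}|$. Let $\nu_0$ and $\nu_1$ be the numbers of
elements $a_k^{\pm}$ of $A$ with $k$ even and odd, respectively. The
coefficients of $p$, $q$ and $\beta_j$ in $w(A)$ must vanish, which gives
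\[
   \nu_0 = \nu + \frac{|A \cap Z|}{r}, \qquad \nu_1 = \nu, \qquad
   |A \cap \{b_j^{+},b_j^{-}\}| = |A \cap \{c_j\}| .
\]
So $r$ divides $|A \cap Z|$, and (a) follows from $m < 2r$.

Suppose that $A \cap Z = \emptyset$. If $\nu = 0$, the equations force $A$ to be
empty, which is excluded. If $\nu = 1$, then $A$ consists of $c_j$, one of
$b_j^{\pm}$, one element $a_k^{\pm}$ with $k$ even, and one element $a_i^{\pm}$
with $i$ odd. Its weight is $(k - i + (-1)^j)/\ell$. For $j = 0$ we get
$i = k+1$ in $\ZZ/\ell$, and $A$ is one of the sets $T_k$. For $j = 1$ we get
$k = i+1$, and $A$ is one of the sets $T_i$.
\qedsymbol

\subsection{The signs} \label{SS:signs}

Let $\tau$ be an arbitrary function from the $r$-element subsets of $Z$ to
$\{\pm 1\}$. (If $m = 0$ there are no such subsets.)

\begin{lem} \label{lem:signs}
There is a function $\sigma$ from the integral sets to $\{\pm 1\}$ such that
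\begin{enumerate}
  \item[(a)] $\sigma(T_k(x,y,z)) = \sigma(U_k(x,y,y',z)) = xy$;
  \item[(b)] $\sigma(A) = \tau(A \cap Z)$ if $A$ meets $Z$;
  \item[(c)] if $A$ and $B$ are disjoint integral sets, then
  $\sigma(A \cup B)$ equals $\sigma(A)$ or $\sigma(B)$.
\end{enumerate}
\end{lem}

\emph{Proof:}
We take (a) and (b) as definitions, and examine a disjoint union
$C = A \cup B$ of integral sets.

If $C$ meets $Z$, then exactly one of $A$, $B$ meets $Z$, by Lemma
\ref{lem:integral}(a) and the inequality $2r > m$. That set has the same sign as
$C$.

Suppose that $C$ does not meet $Z$. By Lemma \ref{lem:integral}(b), after
exchanging $A$ and $B$ if necessary, $A$ is a set $T_k$ with $k$ even and $B$ is
a set $T_i$ with $i$ odd. If $i = k \pm 1$, then the union is of the form
(\ref{E:split}), and (c) follows from (a).

In the remaining case the four indices $k$, $k+1$, $i$, $i+1$ are distinct. Then
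$C$ is not long, so its sign is still free. Moreover, $C$ determines $A$.
Indeed, a short subset of $C$ containing $c_0$ has index $k$ or $i+1$, and the
latter would require $i+2 \in \{k+1, i\}$, which is false. We may therefore put
$\sigma(C) = \sigma(A)$.

Any integral set that has not yet received a sign is given the sign $+1$.
\qedsymbol

\subsection{Squares and tables} \label{SS:squares}

Suppose given an index $k$, a sign $z$, and a set $R \subseteq N$ that contains
none of $a_k^{\pm}$, $a_{k+1}^z$, $b_k^{\pm}$, $c_k$. For signs $u$ and $v$, put
\[
   P_u = R \cup \{ a_k^{-u} \}, \qquad
   Q_v = R \cup \{ a_k^{+},\ a_k^{-},\ a_{k+1}^z,\ b_k^v,\ c_k \},
\]
and $B_{uv} = T_k(u,v,z)$. Then
\begin{equation} \label{E:square}
   Q_v = P_u \sqcup B_{uv} \quad \text{and} \quad \sigma(B_{uv}) = uv .
\end{equation}
We use this configuration in two cases, and in either case we call it a
\textbf{square}, with \textbf{corners} $P_{\pm}$, $Q_{\pm}$ and \textbf{sides}
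$B_{uv}$.
\begin{description}
  \item[First kind] Here $k$ and $z$ are arbitrary, and
     $R = \{ a_{k-1}^x, b_{k-1}^y, c_{k-1} \}$. The corners are
     $P_u = T_{k-1}(x,y,-u)$ and $Q_v = U_{k-1}(x,y,v,z)$.
  \item[Second kind] Here $k = 0$, $z = +$, and $R$ is an $r$-element subset of
     $Z$. The corners have weight $0$.
\end{description}
In both cases the four corners are integral and \emph{have the same sign},
namely $xy$ or $\tau(R)$.

Let $\LL$ be the family of all corners of squares. It contains every short set,
and hence every side. A \textbf{table} is a function
$\mu \colon \LL \rightarrow \half\ZZ$ with the following property:
\begin{equation} \label{E:table}
  \parbox{4in}{if $A, B, C \in \LL$ satisfy $C = A \sqcup B$, and at least one
  of $\mu(A)$, $\mu(B)$, $\mu(C)$ is an integer, then
  $\mu(C) = \mu(A) + \mu(B)$.}
\end{equation}
Adding an integer-valued additive function to a table gives another table. We
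are interested in the tables that lie close to
\begin{equation} \label{E:mutau}
    \mu_{\tau}(A) \ = \ w(A) + \half\sigma(A), \qquad A \in \LL .
\end{equation}
No value of $\mu_{\tau}$ is an integer.

\begin{lem} \label{lem:nonlinear}
There is no function $\psi \colon \LL \rightarrow \RR$, additive on disjoint
unions within $\LL$, such that $\mu_{\tau} = \rnd{\psi}$.
\end{lem}

\emph{Proof:}
Suppose that there is, put $\eta = \psi - w$, and take any square. By
(\ref{E:square}) and (\ref{E:mutau}), the number $\eta(B_{uv})$ is nonzero and
has sign $uv$. Therefore
\[
   0 \ < \ \sum_{u,v} uv\, \eta(B_{uv})
     \ = \ \sum_{u,v} uv \left( \eta(Q_v) - \eta(P_u) \right) \ = \ 0,
\]
a contradiction.
\qedsymbol

\subsection{The main lemma} \label{SS:mainlemma}

\begin{lem} \label{lem:main}
Let $\mu$ be a table such that $|\mu(A) - \mu_{\tau}(A)| \leq \half$ for all
$A \in \LL$. If $\mu \neq \mu_{\tau}$, then $\mu(T) = w(T)$ for every short set
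$T$.
\end{lem}

\emph{Proof:}
Put $\delta = \mu - \mu_{\tau}$. Its values lie in $\{0, \pm\half\}$, and
$\delta(A) \neq 0$ exactly when $\mu(A)$ is an integer. We \emph{claim} that if
$\delta$ is nonzero at one corner of a square, then $\mu = w$ on all four sides.

\emph{Proof of claim:}
Fix signs $u$ and $v$. If $\delta(P_u)$ or $\delta(Q_v)$ is nonzero, then
(\ref{E:table}) gives $\mu(Q_v) = \mu(P_u) + \mu(B_{uv})$. Since $w$ is additive
and $\sigma(P_u) = \sigma(Q_v)$, this says that
\begin{equation} \label{E:side}
   \delta(Q_v) - \delta(P_u) \ = \ \mu(B_{uv}) - w(B_{uv})
      \ = \ \half uv + \delta(B_{uv}).
\end{equation}
As $|\delta(B_{uv})| \leq \half$, we obtain
\begin{equation} \label{E:ineq}
   uv \left( \delta(Q_v) - \delta(P_u) \right) \ \geq \ 0.
\end{equation}
This inequality also holds when $\delta(P_u) = \delta(Q_v) = 0$, so it holds for
all $u$ and $v$. The four left-hand sides of (\ref{E:ineq}) add up to zero.
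Hence each of them is zero, and $\delta$ takes the same value at all four
corners. That value is nonzero by hypothesis. So (\ref{E:side}) applies to every
side, and gives $\mu(B_{uv}) = w(B_{uv})$. This proves the claim.
\medskip

Now suppose that $\delta$ is not identically zero. Every member of $\LL$ is a
corner of a square, so the claim gives a short set $T$ with $\mu(T) = w(T)$. In
particular $\delta(T) \neq 0$. Let $k-1$ be the index of $T$. Then $T$ is a
corner of two squares of the first kind, one for each sign $z$, and the sides of
these two squares are the eight short sets of index $k$. By the claim, $\mu = w$
on all eight. We repeat the argument with one of them in place of $T$, and
continue around $\ZZ/\ell$.
\qedsymbol

\subsection{Example: $\ell = 4$, $m = 0$} \label{SS:example}

Here $N$ has $14$ elements, and $\LL$ consists of $32$ short sets and $64$ long
sets. Consider the square with corners
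\[
   T_0(+,+,\pm) \quad \text{and} \quad U_0(+,+,\pm,+).
\]
The table $\mu_{\tau}$ has the value $\half$ at each corner. On the sides
$T_1(u,v,+)$ its values are alternately $\half$ and $-\half$ as one goes around
the square. By (\ref{E:ineq}), each corner is prevented from increasing on its
own by one of the two adjacent sides, and from decreasing on its own by the
other. The sides are held in the same way by the sets $T_2$, these by the sets
$T_3$, and these by the sets $T_0$.


\section{Wall-crossing over $\Mb_{g,n}$} \label{S:univ}

Throughout this section $g \geq 1$ and $n = 2\ell + 7 + m$. We label the
markings by $N \sqcup \{o\}$, with $N$ as in Subsection \ref{SS:weights}.

\subsection{The conditions $\lambda_{\tau}$} \label{SS:lambdatau}

Every nonempty $A \subseteq N$ occurs in a type $(0,2,A)$. To see this, join a
rational curve carrying the markings $A$ at two points to a curve of genus $g-1$
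carrying the other markings.

\begin{prop} \label{prop:exist}
There is a general $\lambda_{\tau} \in \VS_{g,n}$ such that
\[
   \lambda_{\tau}(0,2,A) = \mu_{\tau}(A) \quad \text{for all } A \in \LL .
\]
\end{prop}

\emph{Proof:}
Choose a real number $\kappa$ outside the $\QQ$-span of $1$, $p$, $q$,
$\beta_0$, $\beta_1$. Set $w(o) = -w(N) - \kappa(2g-2)$, and
\[
    \varphi(\gamma,e,A) \ = \ w(A) + \kappa\,(2\gamma-2+e).
\]
On each stable curve this is given by vertex weights with sum zero, so
$\rnd{\varphi}$ is a classical universal condition.

Let $Y$ be a degenerate subcurve of type $(\gamma,e,A)$ with $o \notin A$. The
choice of $\kappa$ forces $2\gamma-2+e = 0$, so $(\gamma,e) = (0,2)$. Stability
implies that $A$ is nonempty, and hence $A$ is an integral set. Conversely, the
type $(0,2,A)$ is degenerate for every integral set $A$. For such $Y$ put
\[
    \sigma(Y) = \sigma(A), \qquad \sigma(Y^c) = -\sigma(A),
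\]
with $\sigma(A)$ as in Lemma \ref{lem:signs}.

Consider a tripartition with three degenerate parts. The two parts that do not
carry $o$ have disjoint integral sets of markings $A$ and $B$. The three signs
are $\sigma(A)$, $\sigma(B)$ and $-\sigma(A \cup B)$, and by Lemma
\ref{lem:signs}(c) they are not all equal. Lemma \ref{lem:ties} shows that
$\lambda_{\tau} = \rnd{\varphi} + \half\sigma$ is a universal condition. It is
general and has the required values.
\qedsymbol

\subsection{The table of a universal condition} \label{SS:univtable}

For $\lambda \in \VS_{g,n}$ and $A \in \LL$, put
$\mu^{\lambda}(A) = \lambda(0,2,A)$.

\begin{lem} \label{lem:univtable}
The function $\mu^{\lambda}$ is a table. If $\lambda$ is classical, then
$\mu^{\lambda} \neq \mu_{\tau}$.
\end{lem}

\emph{Proof:}
Let $A$ and $B$ be disjoint nonempty subsets of $N$. Take three smooth curves,
each meeting each of the others once: a rational curve $Y_1$ with markings $A$,
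a rational curve $Y_2$ with markings $B$, and a curve $Y_3$ of genus $g-1$ with
the remaining markings. The result is stable of genus $g$, because $Y_3$ carries
$o$. The subcurves $Y_1$, $Y_2$ and $Y_1 \cup Y_2$ have types $(0,2,A)$,
$(0,2,B)$ and $(0,2,A \cup B)$. So (\ref{E:table}) follows from (V2) and
(\ref{E:defect}).

If $\lambda = \rnd{\varphi}$ is classical, the same curves show that
$A \mapsto \varphi(0,2,A)$ is additive, and Lemma \ref{lem:nonlinear} applies.
\qedsymbol

\begin{prop} \label{prop:locked}
Let $\lambda$ and $\lambda'$ be comparable elements of $\VS_{g,n}$. If
$\mu^{\lambda} = \mu_{\tau}$ and $\lambda'$ has rank at most $2\ell+1$, then
$\mu^{\lambda'} = \mu_{\tau}$.
\end{prop}

\emph{Proof:}
By (\ref{E:order}), we have $|\mu^{\lambda'} - \mu_{\tau}| \leq \half$. Suppose
that $\mu^{\lambda'} \neq \mu_{\tau}$. Then Lemma \ref{lem:main} shows that the
type $(0,2,T)$ is degenerate for $\lambda'$ for every short set $T$. To reach a
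contradiction, it is enough to show that the indicator vectors of the $2\ell+2$
sets
\[
   T_k(+,+,+), \quad T_k(+,+,-) \quad (k \in \ZZ/\ell), \qquad
   T_0(+,-,+), \quad T_1(+,-,+)
\]
are linearly independent.

Each set in this list other than the $T_k(+,+,+)$ contains an element with
superscript $-$ that lies in no other set of the list. A linear relation
therefore involves only the sets $T_k(+,+,+)$, say with coefficients $t_k$. The
coordinate $a_k^{+}$ gives $t_{k-1} + t_k = 0$, so all $t_k$ with $k$ even are
equal. The coordinate $c_0$ shows that their sum is zero. Hence all $t_k$
vanish.
\qedsymbol

\subsection{Main theorem on universal conditions} \label{SS:univmain}

\begin{thm} \label{thm:univ}
Let $g \geq 1$ and $n \geq 15$, and put $h = \max(9,n-9)$. There is a general
$\lambda \in \VS_{g,n}$ with the following property: every sequence in
$\VS_{g,n}$ that leads from $\lambda$ to a classical condition, and in which
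consecutive terms are comparable, has a term of rank and height greater than
$h$. In particular, $\VS_{g,n}$ is not connected through height one.
\end{thm}

\emph{Proof:}
Take $\ell = 2\lfloor (n-7)/4 \rfloor$ and $m = n - 7 - 2\ell$. Then
$\ell \geq 4$ and $0 \leq m \leq 3$, so $2\ell+1 \geq h$. Let
$\lambda = \lambda_{\tau}$ for any $\tau$. If every term of a sequence as in the
statement had rank at most $h$, then Proposition \ref{prop:locked} would show
that every term has table $\mu_{\tau}$. By Lemma \ref{lem:univtable}, the last
term could not be classical. So some term has rank greater than $h$, and by
Corollary \ref{cor:rank} its height is also greater than $h$.

For the final assertion, note that general classical conditions exist: the
function $\varphi$ in the proof of Proposition \ref{prop:exist} gives one if we
replace $\kappa$ and the weights on $N$ by numbers that are, together with $1$,
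linearly independent over $\QQ$.
\qedsymbol

\subsection{The number of classes} \label{SS:count}

Call two general universal conditions \textbf{equivalent} if one of them can be
joined to a translate of the other by a sequence of conditions of height at most
$9$ in which consecutive terms are comparable. Conditions related by
wall-crossings and translations are certainly equivalent.

\begin{thm} \label{thm:count}
Let $g \geq 1$ and $n = 15+m$ with $m \geq 1$, and put
$r = \lfloor m/2 \rfloor + 1$. Then the general elements of $\VS_{g,n}$ form at
least $3^{-m} \cdot 2^{\binom{m}{r}}$ equivalence classes.
\end{thm}

\emph{Proof:}
Take $\ell = 4$. There are $2^{\binom{m}{r}}$ choices of $\tau$, so it suffices
to show that a class contains $\lambda_{\tau}$ for at most $3^m$ of them.

Suppose that $\lambda_{\tau'}$ is joined to a translate of $\lambda_{\tau}$. By
Corollary \ref{cor:rank} and Proposition \ref{prop:locked}, that translate has
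table $\mu_{\tau'}$. Hence $\mu_{\tau'} - \mu_{\tau}$ is the restriction to
$\LL$ of an additive function $d$ on subsets of $N$. Evaluating at
$R \cup \{a_0^{+}\}$, we find that
\[
    \half \left( \tau'(R) - \tau(R) \right)
       \ = \ \sum_{\zeta \in R} \left( d(\zeta) + \frac{d(a_0^{+})}{r} \right)
\]
for every $r$-element subset $R$ of $Z$. Thus $\half(\tau' - \tau)$ belongs to a
fixed vector space of functions of $R$, of dimension at most $m$. A member of
this space is determined by its values on a suitable collection of at most $m$
sets $R$. Since $\half(\tau' - \tau)$ takes values in $\{-1,0,1\}$, there are at
most $3^m$ possibilities for $\tau'$.
\qedsymbol


\section{A curve for which $\VS(X)$ is disconnected} \label{S:curve}

Each condition $\lambda_{\tau}$ lies above a classical condition, although one
of large height. This is the possibility that Lemma \ref{lem:main} leaves open.
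For a single curve we can remove it. In this section $\ell = 4$ and $m = 0$, and
we write $\mu_0$ for the table (\ref{E:mutau}).

\subsection{The dual graph} \label{SS:graph}

Let $G$ be the graph on the $15$ vertices $V = N \sqcup \{o\}$ in which
\begin{itemize}
  \item each $a_k^{\pm}$ is joined to $c_0$, $c_1$ and $o$, and
  \item each $b_j^{\pm}$ is joined to $c_j$ and $o$.
\end{itemize}
It has $32$ edges.

\begin{lem} \label{lem:biconn}
Every $A \in \LL$ is biconnected in $G$.
\end{lem}

\emph{Proof:}
A short set is a star with center $c_k$. A long set is the union of two such
stars, and both centers are adjacent to every $a_k^{\pm}$. So $A$ is connected.
The complement of $A$ contains $o$, which is adjacent to all vertices except
$c_0$ and $c_1$. If the complement contains $c_j$, then it also contains
$b_j^{+}$, which links $c_j$ to $o$.
\qedsymbol
\bigskip

Let $\Gamma$ be obtained from two copies $G^{(1)}$ and $G^{(2)}$ of $G$ by
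identifying the two vertices $c_0$ and identifying the two vertices $o$. It has
$28$ vertices and $64$ edges. We write $A^{(i)}$ for the copy in $G^{(i)}$ of a
set $A \subseteq V$. For a set $Y$ of vertices of $\Gamma$, we write
$Y_{(i)} \subseteq V$ for its intersection with $G^{(i)}$.

Let $X$ be any nodal curve with dual graph $\Gamma$. If all components are
rational, then $X$ has genus $37$. If instead the eight components of valence
two have genus one, then $X$ is stable, of genus $45$.

\subsection{Gluing two conditions} \label{SS:glue}

For nonempty $A \subseteq N$, put
\[
   f(A) = \left\{
     \begin{array}{ll}
        w(A) + \half\sigma(A) & \text{if $A$ is integral}, \\
        \rnd{w(A)}            & \text{otherwise}.
     \end{array} \right.
\]
Then $f$ extends $\mu_0$ and takes no integer values. Moreover,
\begin{equation} \label{E:fdefect}
   f(A) + f(B) - f(A \cup B) = \pm\half
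   \quad \text{for disjoint nonempty } A, B \subseteq N.
\end{equation}
To see this, take a curve whose dual graph is the complete graph on $V$, give
$o$ the weight $-w(N)$, and break the ties of $\rnd{w}$ by means of Lemmas
\ref{lem:ties} and \ref{lem:signs}(c).

Let $Y$ be a biconnected subcurve of $X$ with $o \notin Y$. If $c_0 \notin Y$,
then $Y$ lies in just one of the two copies of $G$, because it is connected. We
define
\begin{equation} \label{E:glued}
   \lambda_*(Y) = \left\{
     \begin{array}{ll}
        f(Y_{(i)}) & \text{if } c_0 \notin Y \text{ and } Y \subseteq G^{(i)}, \\
        f(Y_{(1)}) + f(Y_{(2)}) + \half & \text{if } c_0 \in Y,
     \end{array} \right.
\end{equation}
and $\lambda_*(Y^c) = -\lambda_*(Y)$.

\begin{lem} \label{lem:glued}
The function $\lambda_*$ is a general V-stability condition on $X$.
\end{lem}

\emph{Proof:}
No value of $\lambda_*$ is an integer, and (V1) holds by definition. Consider a
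tripartition, and let $Y$ and $Y'$ be the parts that do not contain $o$. We
compute the defect by (\ref{E:defect}).

If neither part contains $c_0$, then the connected set $Y \cup Y'$ lies in one
copy of $G$, and the defect is $\pm\half$ by (\ref{E:fdefect}). Otherwise we may
assume that $c_0 \in Y$, and then $Y'$ lies in one copy $G^{(i)}$. The
contributions of the other copy to $\lambda_*(Y)$ and $\lambda_*(Y \cup Y')$
cancel, as do the terms $\half$. The defect is therefore
\[
    f(Y_{(i)}) + f(Y'_{(i)}) - f(Y_{(i)} \cup Y'_{(i)}),
\]
which is again $\pm\half$.
\qedsymbol

\subsection{Main theorem on a single curve} \label{SS:curvemain}

\begin{thm} \label{thm:curve}
Let $X$ be a nodal curve with dual graph $\Gamma$. The connected component of
$\lambda_*$ in $\VS(X)$ contains no classical condition. The translates of
$\lambda_*$ lie in infinitely many different components, none of which contains
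a classical condition.
\end{thm}

\emph{Proof:}
Consider the short sets
\[
    T^{+} = T_0(+,+,+), \qquad T^{-} = T_0(+,-,+).
\]
Both contain $c_0$ and have weight $0$, and $f(T^{\pm}) = \pm\half$. For
$A \in \LL$, define two subcurves of $X$ by
\[
  \begin{array}{lll}
     W_1(A) = A^{(1)}, & W_2(A) = A^{(2)} & \text{if } c_0 \notin A, \\
     W_1(A) = A^{(1)} \cup (T^{-})^{(2)}, \quad &
     W_2(A) = (T^{+})^{(1)} \cup A^{(2)} \quad & \text{if } c_0 \in A.
  \end{array}
\]
These subcurves are biconnected by Lemma \ref{lem:biconn}: when $W_i(A)$ meets
both copies of $G$, its two halves are connected and share $c_0$, and the two
halves of the complement are always connected and share $o$. Each map $W_i$
takes disjoint unions to disjoint unions.

Let $\varepsilon(A)$ be $1$ if $c_0 \in A$ and $0$ otherwise. It follows from
(V2) and (\ref{E:defect}) that every $\lambda \in \VS(X)$ gives two tables,
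\[
    \mu_1^{\lambda}(A) = \lambda(W_1(A)), \qquad
    \mu_2^{\lambda}(A) = \lambda(W_2(A)) - \varepsilon(A).
\]
Since $W_1(T^{+}) = W_2(T^{-})$, they are related by
\begin{equation} \label{E:link}
    \mu_1^{\lambda}(T^{+}) \ = \ \mu_2^{\lambda}(T^{-}) + 1.
\end{equation}
Call $\lambda$ \textbf{locked} if $\mu_1^{\lambda} = \mu_2^{\lambda} = \mu_0$.
Substituting $f(T^{\pm}) = \pm\half$ into (\ref{E:glued}), we see that
$\lambda_*$ is locked.

Let $\lambda$ be comparable to a locked condition. We show that $\lambda$ is
locked as well. By (\ref{E:order}), both of its tables are within $\half$ of
$\mu_0$. Suppose that one of them differs from $\mu_0$. By Lemma \ref{lem:main},
that table is integral on every short set, so both sides of (\ref{E:link}) are
integers. As $\mu_0$ takes no integer values, \emph{both} tables then differ
from $\mu_0$. Applying Lemma \ref{lem:main} to each of them, we get
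\[
    \mu_1^{\lambda}(T^{+}) = w(T^{+}) = 0, \qquad
    \mu_2^{\lambda}(T^{-}) = w(T^{-}) = 0,
\]
which contradicts (\ref{E:link}).

Thus every condition in the component of $\lambda_*$ is locked. A classical
condition $\rnd{\varphi}$ is not locked, by Lemma \ref{lem:nonlinear} applied to
$\psi = \varphi \circ W_1$. This proves the first assertion.

Finally, for $t \in \ZZ$, translate by the vertex weights that are $t$ at $c_0$,
$-t$ at $o$, and zero elsewhere. This is an automorphism of $\VS(X)$ that
preserves the set of classical conditions. It carries the component of
$\lambda_*$ to a component on which the value at $W_1(T^{+})$ is constantly
$t + \half$. Different values of $t$ therefore give different components.
\qedsymbol
\bigskip

Theorem \ref{thm:FPV} turns this into a statement about moduli stacks.

\begin{cor} \label{cor:geometric}
Let $X$ be a nodal curve with dual graph $\Gamma$. For every Euler
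characteristic $\chi$, the curve $X$ has a smoothable fine compactified Jacobian
that cannot be joined to a classical compactified Jacobian by any finite
sequence of smoothable compactified Jacobian stacks, each of which contains or
is contained in the next. \qedsymbol
\end{cor}

\begin{rem}
We make no claim that the numbers $15$ and $28$ are the least possible. The
gluing (\ref{E:glued}) uses the fact that $c_0$ and $o$ separate $\Gamma$, so it
does not apply to universal conditions. We do not know whether the whole poset
$\VS_{g,n}$, with no bound on the height, can be disconnected.
\end{rem}


\end{document}
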